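\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\newcommand{\pr}[1]{\ket{#1}\!\bra{#1}}

\begin{document}

\title{Exact solution of the Deutsch-Jozsa problem without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum computer whose mixed state is fully separable after every gate is shown to solve the $N$-bit Deutsch-Jozsa problem with certainty, for all admissible functions, using $N\log_2N+O(N)$ function evaluations. This is an exponential advantage over error-free classical computation, obtained without entanglement. In contrast, every error-free algorithm confined to pure product states needs at least $2^{N-1}-1$ evaluations, and for $N>2$ no unentangled algorithm, pure or mixed, can be certain of the answer after a single evaluation.
\end{abstract}

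\maketitle

Entanglement is the resource most often credited with the power of quantum computers. For pure states there is good reason for this, since a circuit which generates no entanglement can be simulated efficiently by classical means \cite{jozsalinden}. For mixed states much less is known. Highly mixed states, such as those of the early NMR experiments, remain separable under any unitary circuit \cite{braunstein}, and Jozsa and Linden asked whether separable states could support an exponential speedup \cite{jozsalinden}. A negative answer was proposed for the one clean qubit model \cite{yoganathan}, but even this case has recently been reopened \cite{mansell}.

The Deutsch-Jozsa problem \cite{deutsch,cleve} has long served as a test case. Collins, Kim and Holton showed that the standard algorithm for functions of $N$ bits entangles its register, for some admissible function, precisely when $N>2$ \cite{collins}. Later work showed that it avoids entanglement only for affine functions, where its advantage is merely linear \cite{meyer,azuma,kenigsberg,abbott}. With separable mixed states, Biham {\it et al.} extracted an exponentially small amount of information from one function evaluation \cite{biham}. All of these results concern the standard circuit. Kenigsberg, Mor and Ratsaby therefore asked whether an exponential advantage of exact unentangled computation over exact classical computation can be ruled out for oracle problems, and noted that this was unknown even for the Deutsch-Jozsa problem \cite{kenigsberg}. We shall show that it cannot be ruled out: separable mixed states give such an advantage for the full Deutsch-Jozsa problem. We then show that pure product states give almost none, whatever the algorithm.

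In the Deutsch-Jozsa problem a function $f:\{0,1\}^N\rightarrow\{0,1\}$ is promised to be either constant or {\it balanced}, that is, equal to $1$ on exactly half of its arguments. We take $N\geq2$. An algorithm for deciding between the two cases is {\it exact} if it never errs. An exact classical algorithm, even a randomized one, must evaluate a constant function $2^{N-1}+1$ times. A quantum evaluation, or {\it query}, is the gate
\begin{equation}
 \ket{x}\ket{y}\mapsto\ket{x}\ket{y\oplus f(x)}
 \label{eq:query}
\end{equation}
on an $N$ qubit control register and a one qubit function register. Let $\ket{\pm}:=(\ket0\pm\ket1)/\sqrt2$. When the function register is in the state $\ket-$, a query acts on the control register as
\begin{equation}
 \hat U_f\ket{x}=s_x\ket{x},\qquad s_x:=(-1)^{f(x)}.
\end{equation}
The standard algorithm rests on the fact that the states
\begin{equation}
 \ket{p}:=\ket{+}^{\otimes N}\qquad\mbox{and}\qquad\ket{\psi}:=\hat U_f\ket{p}
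\end{equation}
are parallel for constant $f$ and orthogonal for balanced $f$.

We use the usual model of circuits with mixed states \cite{aharonov}. The computer consists of qubits and classical bits. An elementary step is a query, a one or two qubit gate, a measurement or reset of one qubit, a classical logic gate, the toss of a coin of prescribed bias, or the erasure of a classical bit. Steps may be conditioned on classical bits, and gates and biases are taken to be perfect. An operator is {\it separable} if it is a nonnegative combination of projectors onto tensor products of one qubit states. Such operators form a closed convex cone. An algorithm is {\it unentangled} if, for every admissible $f$, the state of the whole computer is separable after every elementary step. The classical bits are part of this state, so the qubits must be separable for each value of the classical memory.

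The algorithm is built around one family of separable operators. Regard the arguments of $f$ as the vertices of a cube, with an edge joining any two that differ in one bit. For an edge $e=\{x,y\}$ the vector $\ket{e}:=(s_x\ket{x}-s_y\ket{y})/\sqrt2$ is a product vector. Hence both
\begin{equation}
 L:=\sum_{j=1}^N\pr{-}_j\qquad\mbox{and}\qquad
 L_f:=\hat U_fL\hat U_f=\sum_e\pr{e}
 \label{eq:laplacian}
\end{equation}
are separable for every $f$. The operator $L$ is half the Laplacian of the cube (graph Laplacians were studied as density matrices in Ref.~\cite{ghosh}), and $L\ket{p}=0$. Suppose that the control register could be brought to the state $\ket{p}$ when $f$ is constant and to a state proportional to $L_f$ when $f$ is balanced. One more query would then distinguish the two cases perfectly without causing entanglement.

Random classical queries almost achieve this, since they miss a balanced function only rarely. On those rare runs the register is wrongly set to $\ket{p}$, which the last query would entangle. We shall arrange that the other runs produce a multiple of $L_f$ {\em from which exactly the same amount of $\pr{p}$ is missing}. When the computer forgets which kind of run took place, the two terms cancel. It is well known that mixing can wash out entanglement \cite{vidal,braunstein,biham}, but the white noise of a pseudo-pure state also washes out the answer. Here the admixture depends on $f$ and causes no error. The main difficulty is to prepare it without entanglement.

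For this we use one auxiliary qubit, written as the last tensor factor. Let $X$ and $Z$ be the Pauli operators. For $J\subseteq\{1,\ldots,N\}$ let $\hat W_J$ be the product of the controlled-$Z$ gates between the auxiliary qubit and the control qubits in $J$, and let $\hat W$ be the product of all $N$ of them. These gates are their own inverses and commute with $\hat U_f$. For $k\in\{0,1\}^N$ let $\ket{\tilde k}$ be the Hadamard transform of $\ket{k}$. Then $\ket{\tilde0}=\ket{p}$ and $L\ket{\tilde k}=|k|\ket{\tilde k}$, where $|k|$ is the number of ones in $k$. Define the constants
\begin{equation}
 \begin{gathered}
 D:=(4N+2)2^N,\qquad K:=1+\left\lceil\log_2\left(1+D(9N)^N\right)\right\rceil,\\
 \epsilon:=\frac{D}{2^{K-1}-1},\qquad\eta:=(2^N-1)^2\epsilon .
 \end{gathered}
\end{equation}
They satisfy $\epsilon\leq(9N)^{-N}$, and hence $2^N\eta\leq1$ and $\eta\leq1/4$. For nonzero strings $k,l$ and $\xi=\pm1$ put
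\begin{align}
 \sigma_{kl}&:=\tfrac12\left(\ket{\tilde k}\!\bra{\tilde l}+\ket{\tilde l}\!\bra{\tilde k}\right),\\
 B&:=2L\otimes\pr{+}+(2N+1)\,I\otimes\pr{-},\\
 \Gamma_{kl\xi}&:=(L-\eta\xi\sigma_{kl})\otimes I+B.
\end{align}
Note that ${\rm tr}\,\Gamma_{kl\xi}=(4N+1)2^N-2\eta\xi\delta_{kl}\leq D$. We show below that $\hat W\Gamma_{kl\xi}\hat W$ is an explicit nonnegative combination of product states.

The algorithm consists of the following stages. Runs which have not stopped are kept in step by idling, so that the clock reveals nothing about them.
\begin{itemize}
\item[1.] Evaluate $f$ at $K$ independent, uniformly random arguments. Set $b=0$ if all the values agree and $b=1$ otherwise. Erase the arguments and values. If $b=0$, wait until stage 5.

\item[2.] Choose arguments $x,y$ and nonzero strings $k,l$ independently and uniformly. Evaluate $f(x)$ and $f(y)$ and set $\xi:=s_xs_y(-1)^{k\cdot x+l\cdot y}$. With probability $1-{\rm tr}\,\Gamma_{kl\xi}/D$, stop and answer ``balanced''. Otherwise prepare the state proportional to $\hat W\Gamma_{kl\xi}\hat W$ by drawing a product state from its decomposition and setting each qubit separately. Erase all data except $b$.

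\item[3.] Apply $\hat U_f$.

\item[4.] Apply the $N$ gates of $\hat W$ one at a time and measure the auxiliary qubit in the basis $\ket\pm$. If the result is $-$, stop and answer ``balanced''.

\item[5.] If $b=0$, set the control register to $\ket{p}$ and the auxiliary qubit to $\ket+$. In either case set the function register to $\ket-$ and erase all data, including $b$.

\item[6.] Apply $\hat U_f$ and measure each control qubit in the basis $\ket\pm$. Answer ``constant'' if every result is $+$, and ``balanced'' otherwise.
\end{itemize}

If $f$ is constant then $b=0$, the qubits are in a product state throughout each run, and the answer is correct. Now let $f$ be balanced. Then $b=0$ with probability exactly $\delta:=2^{1-K}$. The average of $s_x(-1)^{k\cdot x}$ over $x$ is $\psi_k:=\langle\tilde k|\psi\rangle$, so the average of $\xi$ for given $k,l$ is $\psi_k\psi_l$. Since $\psi_0=0$ we have $\sum_{k,l\neq0}\psi_k\psi_l\sigma_{kl}=\pr{\psi}$. Thus the runs which complete stage 2 contribute the unnormalized state
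\begin{equation}
 \frac{1-\delta}{D}\;\hat W\Big[\big(L-\epsilon\pr{\psi}\big)\otimes I+B\Big]\hat W .
\end{equation}
After the query of stage 3, and at each point of stage 4 before the measurement, this has become
\begin{equation}
 \frac{1-\delta}{D}\;\hat W_J\Big[\big(L_f-\epsilon\pr{p}\big)\otimes I+B_f\Big]\hat W_J ,
 \label{eq:middle}
\end{equation}
where $J$ labels the gates not yet applied and $B_f$ is $B$ with $L_f$ in place of $L$. The measurement result $+$ leaves $(1-\delta)(3L_f-\epsilon\pr{p})/D$ in the control register. The constants satisfy $(1-\delta)\epsilon/D=\delta$, so after stage 5 the runs which have not stopped are described by
\begin{equation}
 \delta\pr{p}+\frac{1-\delta}{D}\big(3L_f-\epsilon\pr{p}\big)=\frac{3(1-\delta)}{D}\,L_f .
 \label{eq:cancel}
\end{equation}
The last query turns $L_f$ into $L$, and $\bra{p}L\ket{p}=0$. Thus the answer ``constant'' never occurs, and the algorithm is exact.

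Classical operations, erasures, queries on basis states and operations on single qubits cannot create entanglement. The last query produces the separable operator $L$. It remains to justify the preparation in stage 2 and to prove that the operator (\ref{eq:middle}) is separable. For both we shall use the identity
\begin{equation}
 \hat W_J(A\otimes I)\hat W_J=A\otimes\pr{0}+Z_JAZ_J\otimes\pr{1},\qquad Z_J:=\prod_{j\in J}Z_j ,
 \label{eq:dress}
\end{equation}
whose right side is separable whenever $A$ is.

Consider stage 2 first. Call an operator $G$ {\it $W$-separable} if $\hat WG\hat W$ is separable. We construct such operators by averaging product vectors over phases, a device familiar from the study of GHZ-diagonal states and of entanglement distribution by separable carriers \cite{dur,cubitt}. For complex numbers $w_1,\ldots,w_N$ of unit modulus and an integer vector $n$, write $w^n:=\prod_jw_j^{n_j}$. Let
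\begin{equation}
 \ket{\phi_w}:=\sum_{n\in\{0,1\}^N}\ket{\tilde n}\left(w^n\ket0-w^{-n}\ket1\right).
\end{equation}
Then
\begin{equation}
 \hat W\ket{\phi_w}=\bigotimes_{j=1}^N\big(\ket++w_j\ket-\big)\otimes\big(\ket0-\overline{w_1\cdots w_N}\,\ket1\big)
\end{equation}
is a product vector, so any average of $\pr{\phi_w}$ with nonnegative weights is $W$-separable. As an operator on the auxiliary qubit, the block of $\pr{\phi_w}$ between $\bra{\tilde n}$ and $\ket{\tilde m}$ is
\begin{equation}
 \begin{pmatrix} w^{n-m}&-w^{n+m}\\ -w^{-n-m}&w^{m-n}\end{pmatrix}.
 \label{eq:block}
\end{equation}

Take $w_j=\pm e^{i\theta/2}$ with independent uniform signs. Averaging over the signs removes the blocks with $n\neq m$, while for $n=m$ we have $w^{n+m}=e^{i|n|\theta}$. Let $\theta$ be uniform on the $2N+1$ multiples of $2\pi/(2N+1)$ in $[0,2\pi)$. The full average is the $W$-separable operator
\begin{equation}
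 T:=I\otimes I-\pr{p}\otimes X .
\end{equation}
Next consider
\begin{equation}
 \Phi(\theta):=\sum_{a=-N}^{N}\left(N+\tfrac12-|a|\right)e^{ia\theta}
 =\frac12\left|\sum_{a=0}^{N-1}e^{ia\theta}\right|^2+\frac12\left|\sum_{a=0}^{N}e^{ia\theta}\right|^2 .
\end{equation}
The last two sums differ by a number of unit modulus, so $\Phi\geq1/4$. The average of $\Phi(\theta)e^{\pm i|n|\theta}$ is $N+\frac12-|n|$. Averaging $\pr{\phi_w}$ with the weight $\Phi(\theta)-1/4$ therefore gives the $W$-separable operator
\begin{equation}
 \Omega:=\left(N+\tfrac12\right)I\otimes(I-X)+L\otimes X-\tfrac14T=B-L\otimes I-\tfrac14T .
 \label{eq:omega}
\end{equation}

To obtain the term containing $\sigma_{kl}$, let the $w_j$ instead be independent and uniform on $\{\pm1,\pm i\}$, and let $\zeta=\pm1$. Suppose first that $k$ and $l$ have a $1$ in a common position, and let $\Delta$ be the set of positions where they differ. Take the product vector whose $j$th factor is $\ket{\tilde k_j}+w_j\ket{\tilde l_j}$ for $j\in\Delta$ and $\ket{\tilde k_j}$ otherwise. Averaging its outer product with the weight $1+\zeta\,{\rm Re}\prod_{j\in\Delta}w_j$ gives $\Pi+\zeta\sigma_{kl}$, where $\Pi$ is the sum of $\pr{\tilde n}$ over the strings $n$ which agree with $k$ outside $\Delta$. All these strings are nonzero, so $L-\Pi$ is a nonnegative combination of the product states $\pr{\tilde n}$. Hence {\em $L\pm\sigma_{kl}$ is separable whenever $k$ and $l$ have a $1$ in common}.

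Suppose instead that they have none. Then $k-l$ has entries of both signs, so it is not congruent modulo $4$ to any $\pm(n+m)$. By (\ref{eq:block}), the average of $\pr{\phi_w}$ with the weight $1+\zeta\,{\rm Re}\,w^{k-l}$ is
\begin{equation}
 T+\zeta\sum_r\sigma_{k+r,\,l+r}\otimes I ,
\end{equation}
where $r$ runs over the strings having no $1$ in common with $k$ or $l$. Each term with $r\neq0$ can be cancelled by adding $(L-\zeta\sigma_{k+r,\,l+r})\otimes I$, which is $W$-separable by the previous case and equation (\ref{eq:dress}). There are fewer than $2^N$ such terms.

In both cases, then, $T+(2^NL+\zeta\sigma_{kl})\otimes I$ is $W$-separable. Equation (\ref{eq:omega}) gives
\begin{equation}
 \Gamma_{kl\xi}=\Omega+\left(\tfrac14-\eta\right)T+\left(2-2^N\eta\right)L\otimes I
 +\eta\Big[T+\left(2^NL-\xi\sigma_{kl}\right)\otimes I\Big],
\end{equation}
and all the coefficients are nonnegative. This is the required decomposition. A product state is drawn from it by selecting a term with probability proportional to its trace and then making $O(N)$ choices of bits and phases with the explicit weights above. This takes a number of elementary steps polynomial in $N$, and no queries.

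We turn to the operator (\ref{eq:middle}), beginning with the part containing $B_f$. For an edge $e=\{x,y\}$ let $\Pi_e:=\pr{x}+\pr{y}$. Since $\sum_e\Pi_e=NI$,
\begin{equation}
 B_f=I\otimes\pr{-}+2\sum_e\Big[\pr{e}\otimes\pr{+}+\Pi_e\otimes\pr{-}\Big].
\end{equation}
Conjugation by $\hat W_J$ turns the first term into a sum of product states $\pr{x}\otimes\pr{\pm}$. In each bracket all control qubits but one are in fixed basis states. On the remaining control qubit and the auxiliary qubit, the bracket is the identity minus a projector of rank one, and $\hat W_J$ preserves this form. Partial transposition preserves the Hilbert-Schmidt norm, so the partial transpose of this projector has no eigenvalue above $1$. The conjugated bracket therefore has a positive partial transpose, which for a state of two qubits implies separability \cite{horodecki}. Thus $\hat W_JB_f\hat W_J$ is separable.

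By equation (\ref{eq:dress}) it now suffices to show that $L_f-\epsilon\pr{p}$ is separable. This operator is singular, so results on neighborhoods of the maximally mixed state do not apply. We shall show instead that $L_f$ lies in the interior of the separable operators within a suitable subspace.

A subcube $C$ of dimension $d$ is obtained by fixing $N-d$ bits. Let $E_C$ be the tensor product with the factor $\pr0$ or $\pr1$ for each fixed bit, according to its value, and the factor $X$ for each free bit. For a real combination $A=\sum_CA_CE_C$ define
\begin{equation}
 \|A\|:=\sum_{\dim C\geq1}|A_C|\,t^{1-\dim C},\qquad t:=\frac1{16N}.
 \label{eq:norm}
\end{equation}
Let ${\cal V}$ be the space of such combinations which satisfy $A\ket\psi=0$. No amplitude of $\ket\psi$ vanishes, so the only diagonal element of ${\cal V}$ is zero, and (\ref{eq:norm}) is a norm on ${\cal V}$. The space ${\cal V}$ contains $\pr{u}$ for every real product vector $\ket{u}$ orthogonal to $\ket\psi$. In particular it contains each $\pr{e}$ and, because $f$ is balanced, $\pr{p}$.

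Fix a subcube $C$ of dimension $d\geq1$. After relabeling qubits and bit values we may assume that its first $d$ bits are free and the rest are $0$. Let $e(C)$ be the edge joining $00\ldots0$ to $10\ldots0$. For signs $\omega_2,\ldots,\omega_d$ define
\begin{align}
 P_c&:=\sum_{\alpha_2,\ldots,\alpha_d\in\{0,1\}}s_{c\,\alpha_2\ldots\alpha_d\,0\ldots0}\prod_{j=2}^d(t\omega_j)^{\alpha_j}\qquad(c=0,1),\\
 \ket{u_\omega}&:=\big(P_1\ket0-P_0\ket1\big)\otimes\bigotimes_{j=2}^d\big(\ket0+t\omega_j\ket1\big)\otimes\ket{0\ldots0}.
\end{align}
This is a real product vector, and $\langle\psi|u_\omega\rangle\propto P_1P_0-P_0P_1=0$. For $\mu=0,1$ let $M_\mu$ be the average of $(\omega_2\cdots\omega_d)^\mu\pr{u_\omega}$ over independent uniform signs. Both $M_0+M_1$ and $M_0-M_1$ are separable elements of ${\cal V}$. On the first $d$ qubits,
\begin{equation}
 \pr{u_\omega}=\Big(P_1^2\pr0-P_0P_1X+P_0^2\pr1\Big)\otimes\bigotimes_{j=2}^d\Big(\pr0+t\omega_jX+t^2\pr1\Big).
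\end{equation}

Expand this expression completely. A term is specified by one of three operators on each qubit, together with strings $\alpha$ and $\beta$ from the two factors $P$. Its contribution to (\ref{eq:norm}) is at most a product of one weight for each qubit. The first qubit has weight $1$ if it carries $X$, and $t$ otherwise. A qubit $j\geq2$ has weight $t^{\alpha_j+\beta_j}$, multiplied by $t^2$ if it carries $\pr1$. The term survives in $M_\mu$ only if, for each $j\geq2$, the number $\alpha_j+\beta_j+\mu$ is odd when qubit $j$ carries $X$ and even when it does not. The allowed weights for qubit $j$ therefore add up to
\begin{equation}
 (1+t^2)^2+2t\quad(\mu=0),\qquad\qquad(1+t^2)(1+2t)\quad(\mu=1),
\end{equation}
and those for the first qubit add up to $1+2t$. Each of these sums is at most $1+3t$, so the total weight of the surviving terms is at most $(1+3t)^N\leq e^{3/16}<5/4$.

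In each $M_\mu$ one term has weight exactly $1$, and it has $\alpha=\beta=0$. In $M_0$ it is the off-diagonal part of $2\pr{e(C)}$, and in $M_1$ it is $t^{d-1}E_C$ up to a sign. The remaining terms contribute less than $1/4$ in each case. So for either sign $\zeta$, one of $M_0\pm M_1$ is a separable operator $M_{C,\zeta}\in{\cal V}$ with
\begin{equation}
 \left\|M_{C,\zeta}-2\pr{e(C)}-\zeta\,t^{d-1}E_C\right\|\leq\tfrac12 .
 \label{eq:approx}
\end{equation}

Now take any $A\in{\cal V}$. For each $C$ of positive dimension let $\zeta(C)$ be the sign of $A_C$ and let $\lambda_C:=|A_C|\,t^{1-\dim C}$, so that $\sum_C\lambda_C=\|A\|$. By (\ref{eq:approx}),
\begin{equation}
 A':=A-\sum_C\lambda_C\Big(M_{C,\zeta(C)}-2\pr{e(C)}\Big)
\end{equation}
is an element of ${\cal V}$ with $\|A'\|\leq\|A\|/2$. Moreover
\begin{equation}
 A+2\|A\|L_f=A'+\sum_C\lambda_C\Big[M_{C,\zeta(C)}+2\big(L_f-\pr{e(C)}\big)\Big],
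\end{equation}
and the sum on the right is separable by (\ref{eq:laplacian}). Apply the same argument to $A'$, and continue. The remainders tend to zero, and the multiples of $L_f$ which are used add up to at most $4\|A\|$. Since the separable cone is closed, $A+4\|A\|L_f$ is separable.

Finally, every coefficient of $\pr{p}=2^{-N}(\pr0+\pr1+X)^{\otimes N}$ equals $2^{-N}$, so
\begin{equation}
 4\,\big\|\pr{p}\big\|\leq4t\left(1+\frac1{2t}\right)^N\leq(9N)^N .
\end{equation}
Taking $A=-\epsilon\pr{p}$ shows that {\em $L_f-\epsilon\pr{p}$ is separable for every balanced $f$ whenever $0\leq\epsilon\leq(9N)^{-N}$}.

This completes the proof of our main result. {\em For every $N\geq2$ the Deutsch-Jozsa problem has an exact unentangled algorithm which uses $N+2$ qubits, polynomially many classical bits and elementary steps, and at most}
\begin{equation}
 K+4=5+\left\lceil\log_2\left(1+(4N+2)(18N)^N\right)\right\rceil=N\log_2N+O(N)
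 \label{eq:count}
\end{equation}
{\em queries.} For $N=7$ this is $59$ queries, against $65$ classically. The function register can also be dispensed with, as in Ref.~\cite{collins}. Stages 1 and 2 need only the differences $f(x)\oplus f(y)$. The difference across an edge is obtained by applying $\hat U_f$ to the product state $(\ket{x}+\ket{y})/\sqrt2$, and any two arguments are joined by a path of at most $N$ edges. Thus $O(N^2\log N)$ applications of $\hat U_f$ suffice.

It is natural to ask whether mixed states are essential. Consider an algorithm whose state, given the record of all its coin tosses and measurement results, is a pure product state just before and just after each query. We allow any number of extra qubits, and arbitrary unitary gates and measurements between queries. Write the input to a query as $\ket{q}\ket{\tau}$, omitting the extra qubits. The basis states occurring in $\ket{q}$ form a subcube $C$. There are three cases (compare the analysis of one bit functions in Ref.~\cite{huang}).
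\begin{itemize}
\item[(a)] If $\ket\tau\propto\ket+$, the query has no effect.

\item[(b)] If $\ket\tau\propto\ket-$, the output is a product only if $f$ takes the value $1$ an even number of times on each square (two-dimensional subcube) of $C$. This is because the four amplitudes of a product vector on a square form a matrix of determinant zero. Equivalently, $f$ must be affine on $C$, which is the condition of Refs.~\cite{collins,azuma}.

\item[(c)] Otherwise $\ket\tau$ and $X\ket\tau$ are linearly independent, and the output is a product only if $f$ is constant on $C$.
\end{itemize}
We also need an elementary fact: if $r$ positive integers have a total less than $2r$, then every integer between $0$ and that total is the sum of some of them. To see this, list them in increasing order. It suffices that each exceeds the sum of its predecessors by at most $1$. If this failed for the $(i+1)$th, the total would be at least $i+(r-i)(i+2)\geq2r$.

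Suppose that some possible run on the zero function makes at most $2^{N-1}-2$ queries. We follow this run while maintaining a partition of $\{0,1\}^N\cup\{*\}$ into blocks, initially singletons. Call a block {\it free} if it does not contain $*$. Call $f$ {\it compatible} if, with $f(*):=0$, it is constant on every block. We claim that, by merging at most one pair of blocks at each query, we can ensure that every compatible function produces the same record and the same state, up to a phase, as the zero function.

Assume that this holds after $j\leq2^{N-1}-3$ queries. Take any square and any free block $Y$ which meets it. The number $r$ of free blocks missing the square satisfies
\begin{equation}
 r\geq2^N-j-4\geq2^{N-1}-1>j,
\end{equation}
and their total size lies between $r$ and $r+j<2r$. Also $1\leq|Y|\leq j+1\leq2^{N-1}$. Some of these blocks therefore have total size $2^{N-1}-|Y|$. So there is a {\em balanced} compatible function which agrees on the square with the indicator function of $Y$. The next query must not create entanglement for any such function.

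In case (a) no merger is needed. In case (b) it follows that the indicator of each free block is affine on $C$, so the block contains none, half or all of $C$. At most two blocks then meet $C$, and we merge them. In case (c) the indicator of a free block cannot change along an edge of $C$, because every edge lies in a square. Then $C$ lies in one block, which we merge with the block of $*$. In each case the query acts in the same way, up to a sign, for all functions that remain compatible. This proves the claim.

At the end of the run there are more than $2^{N-1}$ free blocks, of total size at most $2^N$. Some of them have total size $2^{N-1}$, so a balanced compatible function exists. With positive probability it receives the same answer as the zero function, and the algorithm is not exact. Thus {\em every exact algorithm confined to pure product states needs at least $2^{N-1}-1$ queries}. This is tight to within one query, since it suffices to find the differences of $f$ along a path of $2^{N-1}$ edges through distinct vertices. Pure product states therefore save at most two of the classical queries.

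There remains the possibility that mixed states could match the single query of the standard algorithm. Suppose that an exact unentangled algorithm, with any number of extra qubits, makes one query. Let ${\cal S}$ be the support of the state just before the query, and $Q$ the projector onto ${\cal S}$. The gate (\ref{eq:query}) equals $I-2\sum_xf(x)R_x$, where $R_x:=\pr{x}\otimes\pr{-}$. The outputs for the zero function and for a balanced function must have orthogonal supports, so
\begin{equation}
 2\sum_xf(x)\,QR_xQ=Q
\end{equation}
for every balanced $f$. Exchanging two values of $f$ shows that $QR_xQ$ is independent of $x$, and hence equal to $2^{-N}Q$. Summing over $x$ shows that the function register is in the state $\ket-$ throughout ${\cal S}$. It follows that the map $V_x$, which applies $\bra{x}$ to the control register, is injective on ${\cal S}$.

By separability ${\cal S}$ has a basis of vectors $\ket{q}\ket{a}$, where $\ket{q}=\sum_xq_x\ket{x}$ is a product vector and $\ket{a}$ is a state of the rest of the computer. Every $q_x$ is nonzero, since $V_x$ is injective. In this basis the operators $V_0^{-1}V_x$ on ${\cal S}$ are all diagonal, with joint eigenvalues $q_x/q_0$. The state after the query is also separable, so its support contains a product vector $\ket{q'}\ket{a'}$. Then $(\hat U_f\ket{q'})\ket{a'}$ lies in ${\cal S}$ and is a joint eigenvector, with eigenvalues $s_xq'_x/(s_0q'_0)$. These must be the eigenvalues of one of the basis vectors, so $\ket{q'}\propto\hat U_f\ket{q}$ for that vector. By case (b), $f$ is affine. For $N>2$ this fails for the balanced function $x_1x_2\oplus x_3$, while for $N\leq2$ the standard algorithm is unentangled \cite{collins}. Thus {\em an exact unentangled algorithm with one query exists if and only if $N\leq2$, even when mixed states and extra qubits are allowed}.

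The scope of the main result should be kept in mind. Each query is treated as a single gate. Erased bits are no longer part of the computer, and an observer who kept them could assign it an entangled state, as could an observer who knew which member of a pseudo-pure ensemble was present. Like the original advantage of Deutsch and Jozsa, ours concerns computation without error, since a few random classical queries suffice if a small error is tolerated. The question of Ref.~\cite{jozsalinden} therefore remains open for computation with bounded error. Nor have we determined the least number of queries for separable mixed states, which for $N>2$ lies between $2$ and the value in equation (\ref{eq:count}).

In summary, the threshold $N>2$ of Collins, Kim and Holton holds for every exact algorithm with one query, and pure product states leave the classical cost almost unchanged. Separable mixed states, however, reduce that cost from $2^{N-1}+1$ queries to $N\log_2N+O(N)$. An exponential speedup for the exact Deutsch-Jozsa problem does not require the computer to be entangled at any step.

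\end{document}
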